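\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remarks}{\bf Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Fractional Laplacian with general drift]{Heat kernel of fractional Laplacian with general critical and supercritical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided weighted bounds on the heat kernel of $(-\Delta)^{\frac{\alpha}{2}}+b\cdot\nabla$, $1<\alpha<2$, $d\geq 3$, for every drift $b$ that is uniformly locally in $L^q$, $q>\frac{d-1}{\alpha-1}$. Nothing is assumed about the size of $b$ or about ${\rm div\,}b$. This exponent lies below the scaling-critical exponent $\frac{d}{\alpha-1}$, and it cannot be lowered. The bounds also hold for all weakly form-bounded drifts with relative bound less than one.
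\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the heat kernel of the fractional Kolmogorov operator
$$
\Lambda \equiv A+b\cdot\nabla, \qquad A\equiv(-\Delta)^{\frac{\alpha}{2}}, \quad 1<\alpha<2,
$$
on $\R^d$, $d\geq 3$, with a general singular vector field $b$. For the Hardy drift $b(x)=\kappa|x|^{-\alpha}x$, with $\kappa>0$ below an explicit constant, Kinzebulatov, Sem\"{e}nov and Szczypkowski \cite{KSS} proved that
\begin{equation}
\label{lub}
e^{-t\Lambda}(x,dy)\approx e^{-tA}(x,y)\,\varphi_t(dy)
\end{equation}
with the desingularizing weight $\varphi_t(dy)=(t^{-\frac1\alpha}|y|\wedge 1)^{-d+\beta}dy$, $\beta=\beta(\kappa)$. Their weight comes from an explicit solution of the adjoint equation, which is not available for a general drift. They mention more general coefficients as a goal, and they expect that a Markov semigroup ceases to exist when $\kappa$ is large. This raises two questions. For which drifts is there a Markov semigroup, and for which drifts is there a desingularizing weight?

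Integration of \eqref{lub} in $x$ shows that, up to a bounded factor, the only candidate for the weight is the measure
\begin{equation}
\label{weight}
\varphi_t(dy):=\int_{\R^d}e^{-t\Lambda}(x,dy)\,dx, \qquad \text{that is, } \varphi_t=e^{-t\Lambda^*}1.
\end{equation}
Our main result, Theorem \ref{thm1}, says that a conservative Markov semigroup exists and satisfies \eqref{lub}, \eqref{weight} for every $t>0$ as soon as
\begin{equation}
\label{cond}
\sup_{x\in\R^d}\|b\|_{L^q(B(x,1))}<\infty \quad\text{ for some } q>q_*:=\frac{d-1}{\alpha-1}.
\end{equation}
The constant in \eqref{lub} depends on $b$ and $t$ only through the size of $b$ at the single scale $t^{\frac1\alpha}$.

The scaling-critical exponent is $\frac{d}{\alpha-1}$, so \eqref{cond} admits supercritical drifts. These can be so strong that the process spends positive time at a point, and then $\varphi_t$ has an atom. For drifts in the critical Morrey class with exponent $q>q_*$, whatever their norm, the constant in \eqref{lub} is independent of $t$ and $\varphi_t$ is a function. This class contains the weak space $L^{\frac{d}{\alpha-1},\infty}$, and hence the Hardy drift.

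In Theorem \ref{thm2} we prove \eqref{lub} for weakly form-bounded drifts with relative bound $\delta<1$. Such drifts need only be locally integrable. In Theorem \ref{thm3} we exhibit a scale-invariant, weakly form-bounded drift that is uniformly locally in $L^q$ for all $q<q_*$ and carries mass to infinity in arbitrarily short time. Thus $q_*$ cannot be lowered, and some restriction on $\delta$ is necessary. We do not settle the endpoint $q=q_*$.

The proofs rest on a general principle, Theorem A: the bounds \eqref{lub} at time $1$ follow from the Nash moment bound
$$
\int |x-y|\,e^{-t\Lambda}(x,dy)\leq Kt^{\gamma}, \quad 0<t\leq 1,
$$
with \textit{any} exponent $\gamma>0$. The natural exponent $\frac1\alpha$ is not required, and this is why supercritical drifts are admissible. No Sobolev embedding, Lyapunov function or Duhamel series is used. The reason is that a jump spreads the law of the process over a ball, and no drift can prevent a jump. To verify the moment bound under \eqref{cond}, we show that bounded solutions of the resolvent equation have gradient in $L^{(\alpha-1)q}_{\loc}$. Since $(\alpha-1)q>d-1$, such solutions are controlled on most spheres, and a non-local maximum principle carries this control inside.

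\medskip

We now compare these results with earlier work.

\smallskip

1.~For drifts in the Kato class, in particular for $b\in L^q$, $q>\frac{d}{\alpha-1}$, the bounds \eqref{lub} hold without a weight \cite{BJ}. Desingularizing weights were introduced for Schr\"{o}dinger operators, see \cite{MS}, and \cite{BGJP} for the fractional Hardy potential. The repulsing Hardy drift is treated in \cite{KS}, and a critical strength of attraction is studied in \cite{K}. For general critical drifts, Kinzebulatov and Madou \cite{KM} construct a Feller process when the weak form-bound is below a small dimension-dependent constant. Kinzebulatov and Yue \cite{KY} develop weak solution theory for time-dependent drifts with small critical Morrey norm.

\smallskip

2.~The heat kernel and Harnack estimates known to us for general large critical or supercritical drifts, when $\alpha>1$, involve assumptions on ${\rm div\,}b$. See \cite{MM} for upper bounds with divergence-free drift, and \cite{CZ} for Harnack inequalities with supercritical drift. Weak existence holds for some supercritical time-dependent drifts \cite{BG}, but for time-independent drifts the condition there reduces to $q>\frac{d}{\alpha-1}$.

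\smallskip

3.~Several ingredients have a history. The moment bound is due to Nash \cite{N}. For symmetric jump processes, two-sided bounds are characterized by the jump kernel and scale-invariant exit time estimates \cite{CKW,GHH}. We use the L\'{e}vy system as in \cite{BL}. Bounds weighted by an adjoint solution were found by Escauriaza \cite{E} for second order operators in non-divergence form. For non-local Harnack inequalities without time lag, see \cite{LW}. Lower bounds on $Au$ at a maximum point go back to \cite{CC,CV}, and the pointwise interpolation in Lemma \ref{lem_grad} is Hedberg's argument \cite{H}. Gaining a dimension by a good choice of sphere is a familiar device for local operators \cite{M,BS,AD}.

\subsection{Notations}

We write $\langle u\rangle:=\int_{\R^d}u\,dx$. For functions or measures, $u\approx v$ means $C^{-1}v\leq u\leq Cv$. The space of bounded Lipschitz functions is denoted by $\Lip$. We set
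$$
\|f\|_{p,u}:=\sup_{x}\|f\|_{L^p(B(x,1))}, \qquad L^p_u:=\{f \mid \|f\|_{p,u}<\infty\}.
$$
The centered maximal operator $\M$ is bounded on $L^p_u$, $p>1$, because $\M f\leq \M(\one_{B(x,2)}f)+C\|f\|_{1,u}$ on $B(x,1)$.

We have $Af(x)=c_0\,{\rm p.v.}\int (f(x)-f(y))|x-y|^{-d-\alpha}dy$. Put $\omega(x):=(1+|x|)^{-d-\alpha}$, so that $\omega(x+y)\geq\omega(x)\omega(y)$. We use the standard estimates (see \cite{BJ})
\begin{equation}
\label{free}
e^{-tA}(x,y)\approx t^{-\frac d\alpha}\omega\big(t^{-\frac1\alpha}(x-y)\big), \qquad |\nabla_xe^{-tA}(x,y)|\leq \frac{C\,e^{-tA}(x,y)}{t^{1/\alpha}+|x-y|}.
\end{equation}
Let $G_\mu$ be the convolution kernel of $(\mu+A)^{-1}$. By \eqref{free},
\begin{equation}
\label{G}
|x||\nabla G_1(x)|\leq CG_1(x)\leq C'|x|^{-d+\alpha}(1+|x|)^{-2\alpha}.
\end{equation}
So $|\nabla G_1|$ has an integrable radially decreasing majorant, and by scaling
\begin{equation}
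\label{GM}
|\nabla(\mu+A)^{-1}g|\leq C\mu^{-1+\frac1\alpha}\M g, \quad \mu>0.
\end{equation}
Finally, $b^{(s)}(x):=s^{1-\frac1\alpha}b(s^{\frac1\alpha}x)$ is the drift obtained by rescaling time $s$ to time $1$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Desingularizing weights and the moment bound}

\label{desing_sect}

We call $b$ \textit{smooth} if it is bounded together with all its derivatives. In this case $e^{-t\Lambda}f(x)=\E_xf(X_t)$, where
$$
X_t=x-\int_0^tb(X_\theta)d\theta+Z_t
$$
and $Z$ is the isotropic stable process generated by $-A$. We use the following standard facts. The semigroup is bounded on $L^1$ and on $C_b^2$, locally uniformly in $t$. For $f\in\Lip$ and $\lambda>0$, the function $u=(\lambda+\Lambda)^{-1}f$ is in $C_b^2$ and solves $(\lambda+\Lambda)u=f$ pointwise. These facts are used only qualitatively.

\begin{theoremA}
Let $b$ be smooth, $s>0$, $K\geq1$, $0<\gamma\leq1$. Assume that
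\begin{equation}
\tag{$M_s$}
\int|x-y|\,e^{-t\Lambda}(x,dy)\leq Ks^{\frac1\alpha}\Big(\frac ts\Big)^{\gamma}, \qquad 0<t\leq s,\quad x\in\R^d.
\end{equation}
Then, with constants depending only on $d,\alpha,K,\gamma$, for all $x\in\R^d$ and all bounded Borel $f\geq 0$,
\begin{align}
e^{-s\Lambda}f(x)&\approx e^{-sA}\Big(\frac1s\int_0^se^{-t\Lambda}f\,dt\Big)(x), \label{harnack}\\
e^{-s\Lambda}(x,dy)&\approx e^{-sA}(x,y)\,\varphi_s(dy). \label{two}
\end{align}
Conversely, \eqref{two} with constant $C$ implies $\int|x-y|e^{-s\Lambda}(x,dy)\leq c(d,\alpha)C^2s^{\frac1\alpha}$.
\end{theoremA}

\begin{proof}[Proof of Theorem A]
Replacing $b$ by $b^{(s)}$, we may assume that $s=1$. Set
$$
u(t,x):=e^{-t\Lambda}f(x), \qquad U(x):=\int_0^1\langle\omega(x-\cdot)u(t,\cdot)\rangle dt.
$$
By \eqref{free}, $U$ is comparable to the RHS of \eqref{harnack}. Also,
\begin{equation}
\label{slow}
U(x)\geq\omega(x-x')U(x').
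\end{equation}

Let $\tau_r:=\inf\{t \mid |X_t-X_0|\geq r\}$. We have $|X_{\tau_r\wedge h}-x|\leq|X_h-x|+|X_h-X_{\tau_r\wedge h}|$, so $(M_1)$ and the strong Markov property give
\begin{equation}
\label{exit}
\Prob_x(\tau_r\leq h)\leq 2Kh^\gamma r^{-1}, \qquad 0<h\leq1,\quad r>0.
\end{equation}

Let $0\leq j(y)\leq c_0|y|^{-d-\alpha}$ be integrable. Write $Z$ as the sum of a compound Poisson process with L\'{e}vy density $j$ and an independent L\'{e}vy process. Let $\sigma$ be the first jump time of the former; it is exponential with parameter $\langle j\rangle$. Let $S\leq t$ be a stopping time. The strong Markov property at $S\wedge\sigma$ and the compensation formula give
\begin{equation}
\label{dec}
u(t,x)=\E_x\int_0^{S\wedge\sigma}\langle j(\cdot-X_\theta)u(t-\theta,\cdot)\rangle d\theta+\E_x\big[u(t-S,X_S);\,S<\sigma\big].
\end{equation}
We write $j_\rho(y):=c_0|y|^{-d-\alpha}\one_{\{|y|>\rho\}}$. If $j=j_\rho$ and $S\leq\tau_r$, then $|X_S-x|\leq r+\rho$ on $\{S<\sigma\}$.

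\smallskip

\textbf{1.~}\textit{The lower bound in \eqref{harnack}.} Take $t=S=1$ and $j=c\,\omega$, where $0<c\leq c_0$ and $c\langle\omega\rangle\leq\frac14$. For $\theta\leq 1$, the event $\{\theta<\sigma,\ |X_\theta-x|\leq4K\}$ has probability at least $\frac12$. Thus \eqref{dec} yields
$$
u(1,x)\geq\frac c2(1+4K)^{-d-\alpha}U(x).
$$

\textbf{2.~}\textit{The upper bound in \eqref{harnack}.} Let $F\neq\varnothing$ be a closed set outside of which $f=0$. Put
$$
D(t,x):=\big(t^\gamma+{\rm dist}(x,F)\big)\wedge1, \qquad m:=\frac{d+\alpha}{\gamma}.
$$
We claim that
\begin{equation}
\label{local}
D(t,x)^mu(t,x)\leq CU(x), \qquad 0\leq t\leq1,\quad x\in\R^d.
\end{equation}
Since $D(1,\cdot)=1$, this contains the upper bound in \eqref{harnack}.

For $\eta>0$ let $W:=\sup D^mu/(U+\eta)<\infty$, the supremum being over $[0,1]\times\R^d$. Fix $(t,x)$ with $D:=D(t,x)>0$. For $0<\nu\leq\frac18$, to be chosen, put
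$$
r:=\frac D8, \qquad h:=(\nu D)^{\frac1\gamma}, \qquad \rho:=\nu h\leq r,
$$
and apply \eqref{dec} with $j=j_\rho$ and $S=\tau_r\wedge h\wedge t$.

If $\theta<S$ and $|z-X_\theta|>\rho$, then $1+|z-x|\leq3\rho^{-1}|z-X_\theta|$. Hence the first term in \eqref{dec} is at most $c_0(3/\rho)^{d+\alpha}U(x)=C_\nu D^{-m}U(x)$.

On $\{S<\sigma\}$ we have $|X_S-x|\leq\frac D4$ and $(t-S)^\gamma\geq t^\gamma-\frac D8$. Therefore $D(t-S,X_S)\geq\frac D2$ and, by \eqref{slow},
$$
u(t-S,X_S)\leq2^{m+d+\alpha}D^{-m}W\,(U(x)+\eta).
$$
If in addition $S=t$, then $D(0,X_S)>0$, so $X_S\notin F$ and $u(t-S,X_S)=0$. If $S<t$, then $\tau_r\leq h$ or $h<\sigma$. By \eqref{exit}, and since $h\rho^{-\alpha}\geq\nu^{-1}$, the probability of this is at most $16K\nu+e^{-c/\nu}$. Fix $\nu$ so that the latter does not exceed $2^{-m-d-\alpha-1}$. Then $W\leq C_\nu+\frac12W$, and \eqref{local} follows as $\eta\downarrow0$.

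\smallskip

\textbf{3.~}\textit{Proof of \eqref{two}.} Let $f$ vanish outside of $F=\bar B(0,1)$. Put
$$
I:=\int_0^1\langle u(t,\cdot)\rangle dt<\infty, \qquad V(R):=\sup\{u(t,x)\mid 0\leq t\leq1,\ |x|\geq R\}.
$$
Since $U\leq I$, \eqref{local} gives $V(2)\leq CI$ and $u(1,\cdot)\leq CI$.

Let $R\geq2$, $|x|\geq2R$. Apply \eqref{dec} with $j=j_{R/2}$ and $S=\tau_{R/2}\wedge t$. On $\{S<\sigma\}$ we have $|X_S|\geq R$, and $u(t-S,X_S)=0$ if $S=t$. So, by \eqref{exit},
$$
V(2R)\leq CR^{-d-\alpha}I+4KR^{-1}V(R).
$$
Thus $a(R):=R^{d+\alpha}V(R)$ satisfies $a(2R)\leq CI+\frac12a(R)$ for $R\geq2^{d+\alpha+3}K$. Iterating, and using that $V$ is non-increasing, we obtain
$$
V(R)\leq CIR^{-d-\alpha}, \quad R\geq2.
$$
This has two consequences. First, $u(1,x)\leq CI\omega(x)$ for all $x$. Second, there is $R_1=R_1(d,\alpha,K,\gamma)$ such that the region $|x|>R_1$ contributes at most half of $I$. Hence $U(0)\geq cI$, and $u(1,x)\geq cI\omega(x)$ by step 1 and \eqref{slow}.

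So $u(1,x)\approx I\omega(x)$. Integrating in $x$, we get $I\approx\int f\,d\varphi_1$, and therefore
$$
e^{-\Lambda}f(x)\approx\int e^{-A}(x,y)f(y)\varphi_1(dy).
$$
The same holds for $f$ supported in any other unit ball. Summing over a partition of $\R^d$, we obtain \eqref{two}.

\smallskip

\textbf{4.~}\textit{The converse.} The lower bound in \eqref{two} gives $\varphi_1(B(x,1))\leq cC$ for all $x$. It remains to use the upper bound and $\langle|\cdot|\,\omega\rangle<\infty$.
\end{proof}

\begin{remarks}
1.~By Theorem A, the bounds \eqref{lub} hold with a constant independent of $t$ \textit{if and only if} $\E_x|X_t-x|\leq Kt^{\frac1\alpha}$ for some $K$ and all $t$, $x$.

2.~The mechanism is easiest to see on the torus, where no hypothesis is needed. Let $u>0$ be a smooth solution of $(\partial_t+\Lambda)u=0$, with maximum $u^*(t)$, minimum $u_*(t)$ and mean $\bar u(t)$. Put $I:=\int_0^1\bar u\,dt$. The drift term vanishes at extremum points. At a minimum point we get $\frac{d}{dt}u_*\geq c(\bar u-u_*)\geq 0$, so $I\leq Cu_*(1)$. At a maximum point we get $\frac{d}{dt}(u^*)^{-\alpha/d}\geq c\,\bar u^{-\alpha/d}$ whenever $u^*\geq C\bar u$. Since $\bar u\leq2I$ half of the time, $u^*(1)\leq CI$. Thus $u^*(1)\leq Cu_*(1)$ with a constant independent of $b$.

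3.~Let $b$ be smooth and divergence-free, and let $\frac d\alpha<q<\infty$. Nash's argument gives $\|e^{-t\Lambda}\|_{L^q\to L^\infty}\leq Ct^{-\frac{d}{\alpha q}}$, so $\E_x\int_0^t|b|(X_\theta)d\theta\leq C\|b\|_qt^{1-\frac{d}{\alpha q}}$. Here $\varphi_s(dy)=dy$. So Theorem A gives the unweighted bounds $e^{-s\Lambda}(x,y)\approx e^{-sA}(x,y)$, with a constant depending only on $d,\alpha,q,s$ and $\|b\|_q$.
\end{remarks}

\section{Heat kernel of $\Lambda\supset(-\Delta)^{\frac\alpha2}+b\cdot\nabla$ for general $b$}

\label{heat_sect}

\textbf{1.~}We first specify the meaning of $e^{-t\Lambda}$ for $b\in L^1_u$. Fix a radial $0\leq\eta\in C_c^\infty$ with $\langle\eta\rangle=1$, and put
$$
b_\varepsilon:=\varepsilon^{-d}\eta(\cdot/\varepsilon)\ast b, \qquad \Lambda^\varepsilon:=A+b_\varepsilon\cdot\nabla.
$$
The vector fields $b_\varepsilon$ are smooth.

\begin{definition*}
A \textit{realization} of $A+b\cdot\nabla$ is a family of probability measures $e^{-t\Lambda}(x,dy)$, Borel in $(t,x)\in\,]0,\infty[\times\R^d$, that satisfies the Chapman--Kolmogorov equation at every point and has the following properties.

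\smallskip

($R_1$) For some $\varepsilon_n\downarrow0$, we have $e^{-t\Lambda^{\varepsilon_n}}f\to e^{-t\Lambda}f$ weakly$^*$ in $L^\infty$ for all $t>0$, $f\in C_b$.

($R_2$) $\|e^{-t\Lambda}f-f\|_\infty\to0$ as $t\downarrow0$ for all $f\in\Lip$.

($R_3$) For $f\in\Lip$ and $\lambda>0$, the function $u=(\lambda+\Lambda)^{-1}f:=\int_0^\infty e^{-\lambda t}e^{-t\Lambda}f\,dt$ satisfies $\nabla u,\ b\cdot\nabla u\in L^1_{\loc}$ and $(\lambda+A)u+b\cdot\nabla u=f$ in the sense of distributions.
\end{definition*}

The weight $\varphi_t$ of a realization is defined by \eqref{weight}.

\medskip

\textbf{2.~}The size of $b$ at time scale $t$ is measured by
$$
N_t(b):=\|b^{(t)}\|_{q,u}=\sup_x\,r^{\alpha-1-\frac dq}\|b\|_{L^q(B(x,r))}, \qquad r=t^{\frac1\alpha}.
$$
It is finite for every $t$ if $b\in L^q_u$. The condition $\sup_tN_t(b)<\infty$ defines the critical Morrey class.

\begin{theorem}
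\label{thm1}
Let $b\in L^q_u$, $\frac{d-1}{\alpha-1}<q<\infty$. Then $A+b\cdot\nabla$ has a realization with the following properties.

{\rm(\textit{i})} For all $t>0$ and $x\in\R^d$,
$$
C^{-1}e^{-tA}(x,y)\varphi_t(dy)\leq e^{-t\Lambda}(x,dy)\leq Ce^{-tA}(x,y)\varphi_t(dy),
$$
where $C$ depends only on $d,\alpha,q$ and an upper bound on $N_t(b)$.

{\rm(\textit{ii})} If $\liminf_{t\downarrow0}N_t(b)<\infty$, then all $\varphi_t$ and $e^{-t\Lambda}(x,\cdot)$ are absolutely continuous.
\end{theorem}

A vector field $b\in L^1_{\loc}$ is \textit{weakly form-bounded} with relative bound $\delta$ if, for some $\lambda_0\geq0$,
\begin{equation}
\label{wfb}
\langle|b||h|^2\rangle\leq\delta\|(\lambda_0+A)^{\frac{\alpha-1}{2\alpha}}h\|_2^2, \qquad h\in C_c^\infty.
\end{equation}

\begin{theorem}
\label{thm2}
Let $b$ satisfy \eqref{wfb} with $\delta<1$. Then $A+b\cdot\nabla$ has a realization that is absolutely continuous in $y$ and satisfies \eqref{lub} for all $t>0$, $x\in\R^d$. If $\lambda_0t\leq1$, then the constant in \eqref{lub} depends only on $d,\alpha,\delta$.
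\end{theorem}

The next theorem shows that the exponent in Theorem \ref{thm1} is sharp.

\begin{theorem}
\label{thm3}
Write $x=(y,z)\in\R^{d-1}\times\R$, and let
$$
b(x):=\big(\kappa|y|^{-\alpha}y,\ |y|^{1-\alpha}\big).
$$
Then $\sup_tN_t(b)<\infty$ for every $1\leq q<\frac{d-1}{\alpha-1}$, and $b$ is weakly form-bounded. If $\kappa\geq\kappa_0(d,\alpha)$, then for all $t,L>0$ and $x\in\R^d$
\begin{equation}
\label{loss}
\limsup_{\varepsilon\downarrow0}e^{-t\Lambda^\varepsilon}\big(x,B(0,L)\big)\leq2\big(t^{-\frac1\alpha}|y|\big)^{\frac{1+\alpha}{2}}.
\end{equation}
Consequently, $A+b\cdot\nabla$ has no realization, and there is no $t$ for which the operators $\Lambda^\varepsilon$ satisfy \eqref{lub} with a constant independent of $\varepsilon$.
\end{theorem}

\begin{remarks}
1.~In Theorems \ref{thm1} and \ref{thm2}, every sequence $\varepsilon_n\downarrow0$ has a subsequence that defines a realization with the stated properties. We do not claim that the realization is unique.

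2.~A positive invariant function $w\in L^1_{\loc}$ determines the weight. Indeed, integrating \eqref{lub} against $w(x)dx$ gives $\varphi_t\approx w/e^{-tA}w$. For $w=|y|^{-d+\beta}$, $0<\beta<d$, this ratio is comparable to the weight of \cite{KSS}.

3.~Under \eqref{cond} alone, $\varphi_t$ can have an atom, see Appendix \ref{app_atom}.
\end{remarks}

\section{Proof of Theorem \ref{thm1}}

\label{proof1}

Set $p:=\frac{\alpha-1}{\alpha}q$. Then
$$
\alpha p>d-1\geq2, \qquad 1<p<q, \qquad \frac1p=\frac1q+\frac1{\alpha p}.
$$
In steps 1--3 the drift $b$ is smooth and $\|b\|_{q,u}\leq N$. Constants depend only on $d,\alpha,q,N$ unless stated otherwise.

\medskip

\noindent\textbf{1.~}We start with a gradient estimate that needs no smallness of $b$.

\begin{lemma}
\label{lem_grad}
Let $\lambda>0$, $v\in C_b^2$, $\|v\|_\infty\leq2$ and $\|(\lambda+\Lambda)v\|_{p,u}\leq N'$. Then
$$
\|\nabla v\|_{\alpha p,u}+\lambda\|v\|_{1,u}\leq C,
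$$
where $C$ may depend on $N'$, but not on $\lambda$.
\end{lemma}

\begin{proof}
Put $F:=(\lambda+A)v$. For every $\mu>0$ we have $v=(\mu+\lambda+A)^{-1}(\mu v+F)$, so \eqref{GM} gives
$$
|\nabla v(x)|\leq C\mu^{-1+\frac1\alpha}\big(2\mu+\M F(x)\big).
$$
Minimizing in $\mu$, we obtain $|\nabla v|^\alpha\leq C\M F$. Hence, by H\"{o}lder's inequality,
$$
\|\nabla v\|_{\alpha p,u}^\alpha\leq C\|F\|_{p,u}\leq C\big(N'+N\|\nabla v\|_{\alpha p,u}\big).
$$
Since $\alpha>1$, this bounds both $\|\nabla v\|_{\alpha p,u}$ and $\|F\|_{p,u}$. Finally, $\lambda v=\lambda G_\lambda\ast F$, so $\lambda\|v\|_{1,u}\leq\|F\|_{1,u}\leq C$.
\end{proof}

\noindent\textbf{2.~}Let $f\in C_b^2$ with $|f|,|\nabla f|,|\nabla^2f|\leq1$. Put
$$
u:=\lambda(\lambda+\Lambda)^{-1}f, \qquad v:=u-f,
$$
so that $\Lambda u=-\lambda v$ and $(\lambda+\Lambda)v=-\Lambda f$. The constant in the following maximum principle does not depend on $b$.

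\begin{lemma}
\label{lem_sphere}
For every ball $B=B(x_0,\rho)$,
$$
|v(x_0)|\leq C\rho+C\sup_{\xi\in\partial B}\M v(\xi).
$$
\end{lemma}

\begin{proof}
We can replace $f$ by $-f$, so it suffices to bound $v(x_0)$ from above. Let $\bar x$ be a maximum point of $u$ on $\bar B$. Then $v(x_0)\leq v(\bar x)+\rho$. We are done if $\bar x\in\partial B$ or $v(\bar x)\leq0$.

Otherwise $\nabla u(\bar x)=0$, and so $Au(\bar x)=-\lambda v(\bar x)<0$. The contribution of $B$ to $Au(\bar x)$ is non-negative. Hence $u(\bar x)<\int u\,d\pi$, where $\pi$ is the probability measure proportional to $\one_{B^c}(y)|\bar x-y|^{-d-\alpha}dy$.

Let $\xi\in\partial B$ be a nearest point to $\bar x$, and let $h:=|\bar x-\xi|\leq\rho$. The set $B^c$ contains a half-space at distance $h$ from $\bar x$, so $\int_{B^c}|\bar x-y|^{-d-\alpha}dy\geq ch^{-\alpha}$. Also, $h+|y-\xi|\leq3|y-\bar x|$ for $y\in B^c$. Thus $\pi(dy)\leq Ch^{-d}\omega\big(\frac{y-\xi}{h}\big)dy$, and
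\[
v(\bar x)\leq\int\big(|v(y)|+|y-\bar x|\big)\pi(dy)\leq C\M v(\xi)+Ch. \qedhere
\]
\end{proof}

\noindent\textbf{3.~}We now verify the hypothesis of Theorem A. Set
$$
\vartheta:=1-\frac{d-1}{\alpha p}\in\,]0,1[, \qquad \gamma:=\frac{\vartheta}{8d}.
$$

\begin{proposition}
\label{prop_moment}
$\E_x|X_t-x|\leq Kt^\gamma$ for all $0<t\leq1$, $x\in\R^d$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop_moment}]
(a) Let $f,u,v$ be as in step 2. Since $\|\Lambda f\|_{p,u}\leq C$, Lemma \ref{lem_grad} applies to $v$.

Fix $x_0$ and $0<r\leq\frac14$. Let $\nu$ be the image of the measure $\one_{B(x_0,1)}|\nabla v|^{\alpha p}dx$ under the map $x\mapsto|x-x_0|$. Its mass is at most $C$. By the weak type $(1,1)$ maximal inequality on $\R$, there is $\rho\in[r,2r]$ such that
$$
\nu([\rho-h,\rho+h])\leq Ch/r \quad\text{ for all } h>0.
$$
Let $|\xi-x_0|=\rho$. Then $\int_{B(\xi,h)}|\nabla v|^{\alpha p}\leq Ch/r$ for $h\leq\frac12$. Denote by $m(h)$ the mean of $|v|$ over $B(\xi,h)$. For a.e.\ $h$, $|m'(h)|$ is at most the mean of $|\nabla v|$ over this ball. Thus
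$$
|m'(h)|\leq C\big(r^{-1}h^{1-d}\big)^{\frac1{\alpha p}}\leq Cr^{-1}h^{\vartheta-1}, \qquad h\leq\tfrac12.
$$
Let $0<\ell\leq\frac12$. For $h\leq\ell$ we get $m(h)\leq m(\ell)+Cr^{-1}\ell^\vartheta$. For $h\geq\ell$ we have $m(h)\leq C\ell^{-d}\|v\|_{1,u}\leq C\ell^{-d}\lambda^{-1}$. By Lemma \ref{lem_sphere},
$$
|v(x_0)|\leq C\big(r+r^{-1}\ell^\vartheta+\ell^{-d}\lambda^{-1}\big).
$$
For large $\lambda$ take $\ell=\lambda^{-\frac1{2d}}$ and $r=\ell^{\frac\vartheta2}$. For the other $\lambda$ use $|v|\leq2$. We obtain $\|v\|_\infty\leq C\lambda^{-2\gamma}$. With $\lambda=t^{-1}$, this yields
\begin{equation}
\label{cont}
\|e^{-t\Lambda}f-f\|_\infty\leq2\|v\|_\infty+t\|\Lambda u\|_\infty=3\|v\|_\infty\leq Ct^{2\gamma}.
\end{equation}

(b) Applying \eqref{cont} to a multiple of $1-e^{-|\cdot-x|^2}$, we get $\E_x(|X_t-x|^2\wedge1)\leq Ct^{2\gamma}$. Put $Y_t:=\int_0^tb(X_\theta)d\theta$. Since $\E|Z_t|=ct^{\frac1\alpha}$,
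$$
\E_x(|Y_t|\wedge1)\leq C_1t^\gamma, \qquad t\leq1.
$$
The argument for \eqref{exit} now gives $\Prob_x(\sup_{\theta\leq t}|Y_\theta|\geq1)\leq2C_1t^\gamma$. The functional $Y$ is continuous and additive, so by the strong Markov property
$$
\Prob_x\big(\sup_{\theta\leq t}|Y_\theta|\geq n\big)\leq(2C_1t^\gamma)^n, \quad n=1,2,\dots
$$
Hence $\E_x|Y_t|\leq5C_1t^\gamma$ as long as $2C_1t^\gamma\leq\frac12$. This proves the assertion for small $t$. The Markov property and the triangle inequality extend it to all $t\leq1$.
\end{proof}

\noindent\textbf{4.~Proof of {\rm(\textit{i})}.} Now let $b\in L^q_u$. We have $N_s(b_\varepsilon)\leq N_s(b)$. Proposition \ref{prop_moment}, applied to $(b_\varepsilon)^{(s)}$, shows that $b_\varepsilon$ satisfies $(M_s)$ with $K$ depending only on $d,\alpha,q$ and a bound on $N_s(b)$. So Theorem A applies to $\Lambda^\varepsilon$, uniformly in $\varepsilon$.

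Let $f\in\Lip$, $\lambda>0$. By Lemma \ref{lem_grad}, the functions $b_\varepsilon\cdot\nabla(\lambda+\Lambda^\varepsilon)^{-1}f$ are bounded in $L^p_u$ uniformly in $\varepsilon$, and $p>1$. Thus the hypotheses of Proposition \ref{prop_real} below are satisfied, and (\textit{i}) follows. That proposition also gives \eqref{harnack} for the realization.

\medskip

\noindent\textbf{5.~Proof of {\rm(\textit{ii})}.} Let $E$ be a compact set of Lebesgue measure zero. We claim that
\begin{equation}
\label{gap}
N_t(b)\leq N \quad\Longrightarrow\quad e^{-t\Lambda}\one_E\leq1-c, \qquad c=c(d,\alpha,q,N)>0.
\end{equation}
By scaling, we may take $t=1$. Let $\lambda\geq2$. Since $G_\lambda,\nabla G_\lambda\in L^1$, there is $f\in\Lip$, $\one_E\leq f\leq1$, with $\langle f\rangle$ so small that $u_0:=\lambda(\lambda+A)^{-1}f$ satisfies $u_0\leq\lambda^{-1}$ and $|\nabla u_0|\leq1$. The function $v:=\lambda(\lambda+\Lambda^\varepsilon)^{-1}f-u_0$ solves $(\lambda+\Lambda^\varepsilon)v=-b_\varepsilon\cdot\nabla u_0$. So Lemma \ref{lem_grad} and ($R_1$) give, for every unit ball $B$,
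$$
\int_B\lambda(\lambda+\Lambda)^{-1}\one_E\,dx\leq C\lambda^{-1}.
$$
Fix $\lambda$ so that the RHS is at most $\frac12|B|$. Then
$$
\lambda\int_0^1\!\int_Be^{-\theta\Lambda}\one_{E^c}\,dx\,d\theta\geq\Big(\frac12-e^{-2}\Big)|B|.
$$
The lower bound in \eqref{harnack} yields $e^{-\Lambda}\one_{E^c}\geq c$, which is \eqref{gap}.

Fix $x$ and put $\mathfrak m:=\int_0^\infty e^{-\theta}e^{-\theta\Lambda}(x,\cdot)d\theta$. By the Chapman--Kolmogorov equation, $e^{-t\Lambda}$ has norm at most $e^t$ in $L^1(\mathfrak m)$. Since $\Lip$ is dense in this space, ($R_2$) shows that $e^{-t\Lambda}\one_E\to\one_E$ in $L^1(\mathfrak m)$ as $t\downarrow0$. On the other hand, \eqref{gap} applies along a sequence $t\downarrow0$. Therefore $\mathfrak m(E)=0$. This holds for every $x$, so the upper bound in \eqref{harnack} gives $e^{-t\Lambda}\one_E\equiv0$ for all $t>0$. By inner regularity, (\textit{ii}) follows. \hfill\qed

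\section{Proof of Theorem \ref{thm2}}

Condition \eqref{wfb} is inherited by $b_\varepsilon$. The field $b^{(s)}$ satisfies it with $s\lambda_0$ in place of $\lambda_0$. Hence we may assume that it holds with $\lambda_0=1$. Testing it on a cutoff function gives $\|b\|_{1,u}\leq C$. In steps 1 and 2 the drift is smooth, and constants depend only on $d,\alpha,\delta$.

\medskip

\noindent\textbf{1.~}We first obtain a bound in the mean.

\begin{lemma}
\label{lem_mean}
If $u\in C_b^2$ and $|(1+\Lambda)u|\leq1+|b|$, then
$$
\||b|^{\frac12}\nabla u\|_{2,u}+\|u\|_{1,u}\leq C.
$$
\end{lemma}

\begin{proof}
Put
$$
T:=|b|^{\frac12}\nabla(1+A)^{-1}|b|^{\frac12}, \qquad S:=|b|^{\frac12}(1+A)^{-1}|b|^{\frac12}.
$$
By \eqref{wfb} and $|\xi|\leq(1+|\xi|^\alpha)^{\frac1\alpha}$, both operators have norm at most $\delta$ in $L^2$.

We localize the bound on $T$. Let $\zeta$ be a $1$-Lipschitz function with $\one_{B(0,1)}\leq\zeta\leq\one_{B(0,2)}$. For $L\geq1$ put $\zeta_z:=\zeta(\frac{\cdot-z}{L})$ and $[h]:=\sup_z\|\zeta_zh\|_2$. With $B:=B(z,2L)$,
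$$
|\zeta_z(x)-\zeta_z(y)|\leq L^{-1}|x-y|\big(\one_B(x)+\one_B(y)\big).
$$
So, by \eqref{G}, for bounded $h$,
$$
|\zeta_zTh-T(\zeta_zh)|\leq CL^{-1}\big(\one_BS|h|+S(\one_B|h|)\big).
$$
Clearly $\|S(\one_B|h|)\|_2\leq C[h]$. Let $Q_i$, $i\in\mathbb Z^d$, be the unit lattice cubes. Then
$$
\|\one_{Q_i}S\one_{Q_k}\|_{L^2\to L^2}\leq C\omega(i-k).
$$
For neighbouring cubes this follows from the $L^2$ bound on $S$, and for the others from \eqref{G} and $\|b\|_{1,u}\leq C$. By Minkowski's inequality,
$$
\|\one_BS|h|\|_2\leq C\sum_{l\in\mathbb Z^d}\omega(l)\Big(\sum_{i:\,Q_i\cap B\neq\varnothing}\|\one_{Q_{i-l}}h\|_2^2\Big)^{\frac12}\leq C[h].
$$
Thus $[Th]\leq(\delta+CL^{-1})[h]$, with $C$ independent of $L$. Fix $L$ so that $\delta':=\delta+CL^{-1}<1$.

Now let $h:=|b|^{\frac12}|\nabla u|$. We can write $(1+A)u=g_0+|b|^{\frac12}g_1$, where $|g_0|\leq1$ and $|g_1|\leq|b|^{\frac12}+h$. Hence $h\leq C|b|^{\frac12}+|Tg_1|$, and $[h]\leq C+\delta'[h]$. So $[h]\leq C$. It follows that $\|u\|_{1,u}\leq\|(1+A)u\|_{1,u}\leq C$.
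\end{proof}

\noindent\textbf{2.~}The non-locality of $A$ turns this into a pointwise bound, with no further restriction on $\delta$.

\begin{proposition}
\label{prop_point}
$\|(\lambda+\Lambda)^{-1}|b|\|_\infty\leq C\lambda^{-\frac1\alpha}$ for all $\lambda\geq1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop_point}]
Denote by $v_{x,r}$ the mean of $v$ over $B(x,r)$. For every $v\in C_b^2$ and $r>0$,
\begin{equation}
\label{maxp}
\sup v\leq\sup_xv_{x,r}+Cr^\alpha\sup\Lambda v.
\end{equation}
Indeed, at a maximum point $x$ we have $\Lambda v(x)=Av(x)\geq cr^{-\alpha}(v(x)-v_{x,r})$. If the supremum is not attained, apply this to a $C^1_{\loc}$ limit of translates of $v$ along a maximizing sequence. The values of $Av$ converge because the second derivatives are bounded.

Put $u_\lambda:=(\lambda+\Lambda)^{-1}|b|$. By Lemma \ref{lem_mean}, applied to $b^{(1/\lambda)}$, the mean of $u_\lambda$ over any ball of radius $\lambda^{-\frac1\alpha}$ is at most $C\lambda^{-\frac1\alpha}$. The function $v:=u_\lambda-u_{2\lambda}$ satisfies
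$$
0\leq v\leq u_\lambda, \qquad \Lambda v=2\lambda u_{2\lambda}-\lambda u_\lambda\leq\lambda u_{2\lambda}.
$$
So \eqref{maxp} with $r^\alpha=\nu\lambda^{-1}$, $0<\nu<1$, gives
$$
\|u_\lambda\|_\infty\leq(1+C\nu)\|u_{2\lambda}\|_\infty+C_\nu\lambda^{-\frac1\alpha}.
$$
Fix $\nu$ so that $1+C\nu<2^{\frac1\alpha}$, and iterate. The resulting series converges. The remainder tends to $0$ because $\|u_{2^n\lambda}\|_\infty\leq2^{-n}\|b\|_\infty$.
\end{proof}

\noindent\textbf{3.~}We return to a general $b$. By Proposition \ref{prop_point} with $\lambda=t^{-1}$, we have $\int_0^te^{-\theta\Lambda^\varepsilon}|b_\varepsilon|\,d\theta\leq Ct^{\frac1\alpha}$ for $t\leq1$. So $b_\varepsilon$ satisfies $(M_s)$ with $\gamma=\frac1\alpha$ and $K=K(d,\alpha,\delta)$ for every $s\leq1$. In the original variables, this holds whenever $s\lambda_0\leq1$.

Let $f\in\Lip$, $\lambda>0$, $u_\varepsilon:=(\lambda+\Lambda^\varepsilon)^{-1}f$. The functions $(1+\Lambda^\varepsilon)u_\varepsilon$ are uniformly bounded, so $|b_\varepsilon|^{\frac12}\nabla u_\varepsilon$ are bounded in $L^2_u$ by Lemma \ref{lem_mean}. The functions $|b_\varepsilon|$ are bounded in $L^1_u$ and uniformly integrable on bounded sets. By the Cauchy--Schwarz inequality, so are $b_\varepsilon\cdot\nabla u_\varepsilon$. Theorem A and Proposition \ref{prop_real} now give a realization that satisfies \eqref{harnack} and \eqref{two} with the required constants.

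It remains to prove absolute continuity. For $f\in\Lip$,
$$
(1+\Lambda^\varepsilon)^{-1}f=G_1\ast f-(1+\Lambda^\varepsilon)^{-1}\big(b_\varepsilon\cdot(\nabla G_1\ast f)\big).
$$
By Proposition \ref{prop_point} and Proposition \ref{prop_real}(\textit{ii}),
$$
(1+\Lambda)^{-1}f\leq\|G_1\ast f\|_\infty+C\|\nabla G_1\ast f\|_\infty.
$$
Let $E$ be a compact null set. The RHS tends to $0$ if $\one_E\leq f\leq1$ and $\langle f\rangle\to0$. Hence $(1+\Lambda)^{-1}\one_E\equiv0$, and $e^{-t\Lambda}\one_E\equiv0$ by \eqref{harnack}. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

We have $b^{(t)}=b$ and $|b|=c|y|^{1-\alpha}$, which lies in $L^q_u$ for $q<\frac{d-1}{\alpha-1}$. Weak form-boundedness follows from the fractional Hardy inequality in the variable $y$.

We can write $b_\varepsilon=(\kappa B_\varepsilon(y),g_\varepsilon(y))$, where
$$
B_\varepsilon=\varepsilon^{1-\alpha}B_1(\cdot/\varepsilon), \qquad g_\varepsilon=\varepsilon^{1-\alpha}g_1(\cdot/\varepsilon).
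$$
Here $g_1>0$ everywhere, and $y\cdot B_1(y)\sim|y|^{2-\alpha}$ at infinity. The first $d-1$ coordinates of $X$ form a Markov process $X'$ generated by $-L_\varepsilon$, where $L_\varepsilon:=(-\Delta_y)^{\frac\alpha2}+\kappa B_\varepsilon\cdot\nabla_y$. The last coordinate is
\begin{equation}
\label{last}
z+Z^d_t-H_t, \qquad H_t:=\int_0^tg_\varepsilon(X'_\theta)d\theta.
\end{equation}

\noindent\textbf{1.~}Put $a:=\frac{1+\alpha}{2}\in\,]1,\alpha[$ and $V_\varepsilon(y):=(\varepsilon^2+|y|^2)^{\frac a2}$. Splitting the defining integral at distance $\frac12(1+|y|^2)^{\frac12}$ from $y$, we find $|(-\Delta_y)^{\frac\alpha2}V_1|\leq C_0V_1^{1-\alpha/a}$. Also, $B_1\cdot\nabla V_1\sim aV_1^{1-\alpha/a}$ at infinity.

Let $\kappa\geq\kappa_0:=C_0+1$. Then $L_1V_1\geq V_1^{1-\alpha/a}$ outside of a ball. Hence $L_1V_1\geq V_1^{1-\alpha/a}-C_1g_1$ everywhere, for some $C_1>0$. By scaling,
\begin{equation}
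\label{lyap}
L_\varepsilon V_\varepsilon\geq V_\varepsilon^{1-\frac\alpha a}-C_1\mu^2g_\varepsilon, \qquad \mu:=\varepsilon^{\frac{a-1}{2}}.
\end{equation}

\noindent\textbf{2.~}For $\lambda>0$ put
$$
w(y):=\E_y\int_0^\infty\lambda e^{-\lambda\theta-\mu H_\theta}d\theta.
$$
Then $0\leq w\leq1$, $w\in C_b^2$, and $(\lambda+\mu g_\varepsilon+L_\varepsilon)w=\lambda$. We claim that
\begin{equation}
\label{barrier}
w\leq\lambda^{\frac a\alpha}(V_\varepsilon+C_1\mu).
\end{equation}
Otherwise the difference of the two sides attains a positive global maximum. At that point $\lambda^{\frac a\alpha}V_\varepsilon<1$, and by \eqref{lyap}
$$
\lambda\geq\mu g_\varepsilon w+L_\varepsilon w\geq\lambda^{\frac a\alpha}\big(C_1\mu^2g_\varepsilon+L_\varepsilon V_\varepsilon\big)\geq\lambda^{\frac a\alpha}V_\varepsilon^{1-\frac\alpha a}>\lambda,
$$
which is absurd.

\medskip

\noindent\textbf{3.~}Take $\lambda=t^{-1}$. Since $H$ is increasing, $(1-e^{-1})e^{-\mu R}\,\Prob_y(H_t\leq R)\leq w(y)$ for every $R$. As $\varepsilon\downarrow0$ we have $\mu\to0$, so \eqref{barrier} gives
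$$
\limsup_{\varepsilon\downarrow0}\Prob_y(H_t\leq R)\leq2\big(t^{-\frac1\alpha}|y|\big)^a.
$$
By \eqref{last}, $\Prob_x(|X_t|<L)\leq\Prob_y(H_t\leq R)+\Prob(Z^d_t>R-L-z)$. Letting $\varepsilon\downarrow0$ and then $R\uparrow\infty$, we obtain \eqref{loss}.

By \eqref{loss} and Fatou's Lemma, any kernel satisfying ($R_1$) has total mass at most $\frac12$ for a.e.\ $x$ in a tube around the axis $y=0$. So there is no realization. The last assertion follows from \eqref{loss} and the converse part of Theorem A. \hfill\qed

\section{Realization of $(-\Delta)^{\frac\alpha2}+b\cdot\nabla$ as a Markov semigroup}

\label{real_sect}

For supercritical drifts we have no equicontinuity of $e^{-t\Lambda^\varepsilon}f$ in $x$, and the limit can charge sets of Lebesgue measure zero. So the semigroup property of the limit needs a proof.

\begin{proposition}
\label{prop_real}
Let $b\in L^1_u$. Assume that:

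{\rm(a)} the fields $b_\varepsilon$ satisfy $(M_1)$ with $K,\gamma$ independent of $\varepsilon$;

{\rm(b)} for all $f\in\Lip$ and $\lambda>0$, the functions $b_\varepsilon\cdot\nabla(\lambda+\Lambda^\varepsilon)^{-1}f$, $0<\varepsilon\leq1$, are bounded in $L^1_u$ and uniformly integrable on bounded sets.

\noindent Then every sequence tending to $0$ has a subsequence $\varepsilon_n$ that defines a realization, and the following is true.

{\rm(\textit{i})} The realization satisfies $(M_1)$. For every $s>0$ it satisfies \eqref{harnack} and \eqref{two}, with any constant for which they hold for all $\Lambda^\varepsilon$.

{\rm(\textit{ii})} Let $f,g\in C_b$, $\psi\in L^1(]0,\infty[)$. If $\int\psi(t)e^{-t\Lambda^{\varepsilon_n}}f\,dt\leq g$ for all large $n$, then $\int\psi(t)e^{-t\Lambda}f\,dt\leq g$ at every point.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop_real}]
By the Markov property, $(M_1)$ implies $(M_s)$ for every $s$, with a constant depending on $s$. So Theorem A applies for every $s$, uniformly in $\varepsilon$. Write $\Lambda_n:=\Lambda^{\varepsilon_n}$.

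\smallskip

1.~\textit{Construction.} For $f\in\Lip$ and $|t-t'|\leq1$,
\begin{equation}
\label{equi}
\|e^{-t\Lambda_n}f-e^{-t'\Lambda_n}f\|_\infty\leq K\|\nabla f\|_\infty|t-t'|^\gamma.
\end{equation}
Pass to a subsequence such that $e^{-t\Lambda_n}f$ converges weakly$^*$ in $L^\infty$ for all rational $t$ and all $f$ in a countable uniformly dense subset of $C_c^\infty$. By \eqref{equi} and the moment bound, it then converges for all $t\geq0$, $f\in C_b$. Denote the limit by $T_tf$.

Let $J_kg(x)$ be the mean of $g$ over $B(x,2^{-k})$. By the moment bound, $f\mapsto J_kT_tf(x)$ is given by a probability measure $P^k_t(x,\cdot)$. Consider the curves
$$
t\mapsto P^k_t(x,x+\cdot), \qquad k\geq0,\quad x\in\R^d.
$$
By the theorems of Prokhorov and Arzel\`{a}--Ascoli, they lie in a compact metrizable set of weakly continuous curves of probability measures, with the topology of locally uniform convergence. They depend continuously on $x$. By the Kuratowski--Ryll-Nardzewski Theorem, we can choose a cluster point as $k\to\infty$ that is Borel in $x$. This defines $e^{-t\Lambda}(x,\cdot)$ for all $t$ and $x$.

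By the Lebesgue Differentiation Theorem, $e^{-t\Lambda}f=T_tf$ a.e., which is ($R_1$). To prove (\textit{ii}), apply $J_k$, let $n\to\infty$, and then let $k\to\infty$ along the subsequence selected for $x$. The same procedure gives $(M_1)$, by lower semicontinuity, and hence ($R_2$).

\smallskip

2.~\textit{The bounds.} For $0\leq f\in C_b$, the RHS of \eqref{harnack} for $\Lambda_n$ converges pointwise and boundedly to the RHS for $\Lambda$, which is continuous in $x$. So the procedure just described gives \eqref{harnack} for such $f$. Being an inequality between finite measures, it extends to Borel $f$.

Let $\varphi^n_s$ be the weight of $\Lambda_n$, and let $0\leq f\in C_c$. The masses $\varphi_s^n(B(x,1))$ are bounded by the lower bound in \eqref{two}. So $e^{-s\Lambda_n}f\leq C_{s,f}\,\omega$ by the upper bound. It follows that $\langle e^{-s\Lambda_n}f\rangle\to\langle e^{-s\Lambda}f\rangle$, that is, $\varphi_s^n\to\varphi_s$ vaguely. Now \eqref{two}, tested on $f$, passes to the limit in the same way.

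\smallskip

3.~\textit{The Chapman--Kolmogorov equation.} Fix $t,s>0$ and $f\in C_c^\infty$ with $|f|,|\nabla f|\leq1$. Put $g_n:=e^{-s\Lambda_n}f$ and, for $0<h\leq1$,
$$
v:=\frac1h\int_0^he^{-\theta\Lambda_n}g_n\,d\theta.
$$
Then $|v|\leq1$, $|v-g_n|\leq Kh^\gamma$ and $|\Lambda_nv|\leq\frac2h$. The drift cancels in the expression
$$
\Gamma(x):=2v\Lambda_nv(x)-\Lambda_n(v^2)(x)=c_0\int\frac{(v(x)-v(y))^2}{|x-y|^{d+\alpha}}dy.
$$
The first form of $\Gamma$ shows that $\int_0^te^{-\theta\Lambda_n}\Gamma\,d\theta\leq1+\frac{4t}{h}$. By \eqref{harnack}, $e^{-t\Lambda_n}\Gamma\leq C_th^{-1}$. The second form shows that $|v-J_kv|^2\leq C2^{-k\alpha}\Gamma$. Taking $h=2^{-k}$, we obtain
\begin{equation}
\label{key}
e^{-t\Lambda_n}|g_n-J_kg_n|\leq2K2^{-k\gamma}+C_t2^{-k\frac{\alpha-1}{2}}=:a_k, \qquad \sum_ka_k<\infty.
\end{equation}

For fixed $k$ the functions $J_kg_n$ are uniformly bounded and equi-Lipschitz. So they converge locally uniformly to $F_k:=J_kT_sf\in\Lip$. By the moment bound, $e^{-t\Lambda_n}|J_kg_n-F_k|\to0$ pointwise. Thus \eqref{key} gives
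$$
|T_{t+s}f-T_tF_k|\leq a_k, \qquad T_t|F_k-F_{k+1}|\leq a_k+a_{k+1} \quad\text{ a.e.}
$$
Averaging over balls and passing to the selected cluster point, we get, for every $x$,
$$
|e^{-(t+s)\Lambda}f(x)-e^{-t\Lambda}F_k(x)|\leq a_k, \qquad e^{-t\Lambda}|F_k-F_{k+1}|(x)\leq a_k+a_{k+1}.
$$
By the second inequality, $F_k(y)$ converges for $e^{-t\Lambda}(x,\cdot)$-a.e.\ $y$. The limit must be $e^{-s\Lambda}f(y)$, since this number is a cluster point of $F_k(y)$ for every $y$. The first inequality now yields $e^{-(t+s)\Lambda}f(x)=e^{-t\Lambda}e^{-s\Lambda}f(x)$.

\smallskip

4.~\textit{Proof of {\rm($R_3$)}.} The functions $u_n:=(\lambda+\Lambda_n)^{-1}f$ converge weakly$^*$ to $u:=(\lambda+\Lambda)^{-1}f$. We have
$$
\nabla u_n=\nabla G_\lambda\ast(f-b_{\varepsilon_n}\cdot\nabla u_n), \qquad \nabla G_\lambda\in L^1.
$$
By (b) and the Kolmogorov--Riesz criterion, $\{\nabla u_n\}$ is precompact in $L^1_{\loc}$. So $\nabla u_n\to\nabla u$ in $L^1_{\loc}$. Then $b_{\varepsilon_n}\cdot\nabla u_n\to b\cdot\nabla u$ locally in measure, and in $L^1_{\loc}$ by (b). It remains to pass to the limit in $(\lambda+A)u_n+b_{\varepsilon_n}\cdot\nabla u_n=f$.
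\end{proof}

\appendix

\section{A weight with an atom}

\label{app_atom}

\textit{Let $b(x)=|x|^{-\nu}x$, where $\alpha<\nu<1+\frac{d(\alpha-1)}{d-1}$. Then $b$ satisfies \eqref{cond}, and the realization of Theorem \ref{thm1} has $\varphi_t(\{0\})>0$ for all $t>0$.}

\begin{proof}
Condition \eqref{cond} holds because $(\nu-1)q_*<d$. Since $\nu<d$, we have ${\rm div\,}b_\varepsilon\geq0$. The field $b_\varepsilon$ is radial, so $x\cdot b_\varepsilon(x)\geq0$.

Let $r>0$ and $V(x):=1-e^{-|x|^2/r^2}$. Let $\chi$ be continuous, with $\one_{\{r/2\leq|x|\leq r\}}\leq\chi\leq\one_{\{r/4\leq|x|\leq2r\}}$. Then $|AV|\leq Cr^{-\alpha}$, and $b_\varepsilon\cdot\nabla V\geq cr^{-\nu}\chi$ for small $\varepsilon$. By Dynkin's formula,
$$
cr^{-\nu}\int_0^te^{-s\Lambda^\varepsilon}\chi\,ds\leq V+Ctr^{-\alpha}.
$$
By Proposition \ref{prop_real}(\textit{ii}), the same holds for $\Lambda$. Evaluate at $x=0$, sum over the radii $2^{-k}r$, $k\geq0$, and use $(M_1)$ outside of $B(0,r)$. This gives
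$$
\frac1t\int_0^te^{-s\Lambda}\big(0,\R^d\setminus\{0\}\big)ds\leq Cr^{\nu-\alpha}+Kt^\gamma r^{-1}, \qquad t\leq1.
$$
For $r=t^{\gamma/2}$ the RHS tends to $0$ as $t\downarrow0$. So $e^{-s\Lambda}(0,\{0\})>0$ for arbitrarily small $s$. For these $s$, Theorem \ref{thm1}(\textit{i}) gives $e^{-s\Lambda}(x,\{0\})>0$ for every $x$. By the Chapman--Kolmogorov equation, this persists for all later times.
\end{proof}

\end{document}
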